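\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Bel}{\mathbf B}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\J}{\mathcal J}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Burkholder's function]{Burkholder's function\\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Burkholder and Vasyunin--Volberg for
the upper and lower Bellman functions of the martingale transform in $L^p$.
The estimate is two applications of Jensen's inequality to an explicit function
of two variables. Its sharpness comes from the fixed point of an affine map.
\end{abstract}

\maketitle

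\section{Introduction}

Let $g$ be a martingale transform of $f$, and suppose that we know the averages
of $f$ and $g$ and the $L^p$ norm of $f$. How large, and how small, can the norm
of $g$ be? Burkholder answered this question in~\cite{Bu1} by solving a
nonlinear boundary value problem. Vasyunin and Volberg~\cite{VV} recovered the
answer from the Monge--Amp\`ere equation. Their approach was extended to a
perturbed martingale transform by Boros, Janakiraman and Volberg~\cite{BJV} and
by Ivanisvili~\cite{Iv}. The answer is an implicitly defined function of three
variables, and these proofs work with that function. One has to control its
Hessians, glue its pieces, and build almost extremal pairs along its lines of
linearity.

The inequality $\|g\|_p\le(p^*-1)\|f\|_p$, which follows from the answer, has a
much shorter proof, also due to Burkholder (see~\cite{Bu2}, or the introduction
of~\cite{BO2}). It uses an explicit function of two variables that is
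\emph{zigzag concave}, that is, concave on the lines of slope $\pm1$. At the end
of~\cite{VV} the authors observe that a function of this kind determines the
whole three-variable function, and they leave this fact unexplained.

Our proof starts from an explanation. Let $V(x,y)$ be this two-variable
function. Besides being zigzag concave, \emph{$V$ is convex as a function of
$(|x|^p,|y|^p)$}. So Jensen's inequality can be applied on both sides of the
average of $V(f,g)$:
\begin{equation}
\label{idea}
V(\|f\|_p,\|g\|_p)\;\le\;\av{V(f,g)}\;\le\;V(\av f,\av g)\,.
\end{equation}
Equality between the outer terms is precisely Burkholder's implicit equation.
To see that it can be approached, we use elementary convexity properties of the
set of attainable averages. The implicit function is never differentiated, and
one argument serves the supremum and the infimum, for $p>2$ and for $p<2$.

Several ingredients are borrowed. The function $V$, its zigzag concavity, and
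the right half of~\eqref{idea} are Burkholder's. Majorizing combinations of
$|x|^p$ and $|y|^p$ one at a time is a standard part of his method
(cf.~\cite{BO1}), and our convexity statement does this for all tangent
combinations at once. The left half of~\eqref{idea} plays the part that
H\"older's inequality plays for the dyadic maximal operator in~\cite{Me}.
Lemma~\ref{axis} recasts the self-similar example of~\cite[Section~5]{VV}, whose
idea goes back to Burkholder, and the segments in Lemma~\ref{level} are the
extremal trajectories of~\cite{VV}. Our contribution is the reduction
to~\eqref{idea} and the symmetric treatment of sharpness. No result of these
papers is used in the proof.

\section{Notations and definitions}

Let $J=[0,1]$. We write $\av f_I$ for the average of $f$ over an interval $I$,
and $\av f=\av f_J$. A dyadic interval $I\subset J$ has halves $I^\pm$ and
$L^2$-normalized Haar function $h_I$. Fix $1<p<\infty$ and put
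$p^*=\max\{p,\frac p{p-1}\}$.

\medskip

\noindent{\bf Definition.} A pair $(f,g)$ of real functions in $L^p(J)$ is
\emph{admissible} if $|(f,h_I)|=|(g,h_I)|$ for all dyadic $I\subset J$, or
equivalently, if for all such $I$
\begin{equation}
\label{adm}
|\av f_{I^+}-\av f_{I^-}|=|\av g_{I^+}-\av g_{I^-}|\,.
\end{equation}
For $(x,y,s)$ in $\Omega=\{(x,y,s)\in\R^3\colon s\ge|x|^p\}$ we denote by
$\Bel_{\max}(x,y,s)$ the supremum, and by $\Bel_{\min}(x,y,s)$ the infimum, of
$\av{|g|^p}$ over the admissible pairs with
$$
\av f=x\,,\qquad\av g=y\,,\qquad\av{|f|^p}=s\,.
$$
(These variables are called $x_1,x_2,x_3$ in~\cite{VV}.) Such pairs exist: take
$(x+\lambda h_J,\,y+\lambda h_J)$ with a suitable $\lambda$.

\medskip

For $z_1,z_2\ge0$ put
\begin{equation}
\label{Fp}
F_p(z_1,z_2)=z_1^p-(p^*-1)^pz_2^p
\qquad\text{if }\ (p-2)\big[z_1-(p^*-1)z_2\big]\le0\,,
\end{equation}
and otherwise put
\begin{equation}
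\label{Fp2}
F_p(z_1,z_2)=p\big(1-\tfrac1{p^*}\big)^{p-1}(z_1+z_2)^{p-1}
\big[z_1-(p^*-1)z_2\big]\,.
\end{equation}

\noindent{\bf Remark 1.} The factor $p-2$ in~\eqref{Fp} corrects a misprint.
Section~2 of the arXiv version of~\cite{VV} assigns the expression~\eqref{Fp} to
the sector $z_1\le(p^*-1)z_2$ for every $p$. For $p<2$ the two sectors must be
exchanged, as they are in the equations derived in Section~4 of that paper.
Without the exchange one would get $\Bel_{\max}(1,0,s)=(p^*-1)^p(s-1)$. This is
false for $p<2$, since the pair $(1+\ve h_J,\ve h_J)$ has $s-1=O(\ve^2)$ and
$\av{|g|^p}=\ve^p$.

\medskip

\noindent{\bf Remark 2.} As in~\cite{VV}, we work with dyadic intervals. Other
partitions give the same functions; this is proved in Section~\ref{last}.

\section{The main result}

\begin{theorem}
\label{t1}
Let $1<p<\infty$ and $(x,y,s)\in\Omega$. Then $\Bel_{\max}(x,y,s)$ is the unique
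solution $B\ge0$ of the equation
$$
F_p(|y|,|x|)=F_p(B^{1/p},s^{1/p})\,,
$$
and $\Bel_{\min}(x,y,s)$ is the unique solution $B\ge0$ of the equation
$$
F_p(|x|,|y|)=F_p(s^{1/p},B^{1/p})\,.
$$
\end{theorem}

Since $F_2(z_1,z_2)=z_1^2-z_2^2$, the case $p=2$ is Parseval's identity: every
admissible pair has $\av{g^2}-y^2=s-x^2$. In the next two sections $p\ne2$ and
$\sigma=\sign(p-2)$.

\section{How to estimate Bellman functions}

One function is enough for all cases. Let $\kappa=p^{2-p}(p-1)^{p-1}$, and for
$x,y\ge0$ put
$$
U(x,y)=
\begin{cases}
y^p-(p-1)^px^p\,,& y\le(p-1)x\,,\\
\kappa\,(x+y)^{p-1}\big[y-(p-1)x\big]\,,& y\ge(p-1)x\,.
\end{cases}
$$
Extend it to $\R^2$ by $U(x,y)=U(|x|,|y|)$. Comparing the formulas, we see that
\begin{equation}
\label{FU}
F_p(z_1,z_2)=
\begin{cases}
\sigma U(z_2,z_1)\,,&p>2\,,\\
(p-1)^{-p}\,\sigma U(z_1,z_2)\,,&p<2\,.
\end{cases}
\end{equation}
In the sectors $S_1=\{0<y<(p-1)x\}$ and $S_2=\{0<(p-1)x<y\}$ we have,
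respectively,
\begin{equation}
\label{grad}
\begin{aligned}
U_x&=-p(p-1)^px^{p-1}\,,&\ U_y&=py^{p-1}\,;\\
U_x&=-\kappa p(p-1)x(x+y)^{p-2}\,,&\ U_y&=\kappa p(x+y)^{p-2}\big[y-(p-2)x\big]\,.
\end{aligned}
\end{equation}
The two lines agree when $y=(p-1)x$. Also $U_x$ vanishes for $x=0$, and $U_y$
vanishes for $y=0$. Hence $U\in C^1(\R^2)$. In the first quadrant $U$ strictly
decreases to $-\infty$ in $x$, strictly increases to $+\infty$ in $y$, and has
the sign of $y-(p-1)x$.

\begin{lemma}
\label{two}
{\rm(a)} The function $\sigma U$ is concave on every line of slope $\pm1$.

{\rm(b)} The function $\Phi(s,t)=\sigma U(s^{1/p},t^{1/p})$ is convex on
$[0,\infty)^2$.
\end{lemma}

\begin{proof}
(a) Such a line meets the axes and the set $|y|=(p-1)|x|$ in finitely many
points. Since $U$ is $C^1$ and even in each variable, it suffices to check that
$\sigma(\partial_x\pm\partial_y)^2U\le0$ in $S_1$ and in $S_2$. In $S_1$
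$$
(\partial_x\pm\partial_y)^2U=p(p-1)\big[y^{p-2}-(p-1)^px^{p-2}\big]\,,
$$
and $\sigma y^{p-2}\le\sigma(p-1)^{p-2}x^{p-2}\le\sigma(p-1)^px^{p-2}$. In $S_2$
the function $U$ is affine on the segments where $x+y$ is constant. Thus
$(\partial_x-\partial_y)^2U=0$, and therefore
$$
(\partial_x+\partial_y)^2U=4U_{xy}=-4\kappa p(p-1)(p-2)\,x(x+y)^{p-3}\,.
$$

(b) By~\eqref{grad}, for $s>0$
$$
\frac d{ds}\Phi(s,1)=-\sigma\kappa(p-1)\big(\max\{p,\,1+s^{-1/p}\}\big)^{p-2}\,,
$$
which is nondecreasing in $s$. So $\Phi(\cdot,1)$ is convex. Hence so is
$\Phi(s,t)=t\,\Phi(s/t,1)$, for $t>0$ and by continuity up to $t=0$.
\end{proof}

\begin{lemma}
\label{est}
Every admissible pair satisfies
$\sigma U(\|f\|_p,\|g\|_p)\le\sigma U(\av f,\av g)$.
\end{lemma}

\begin{proof}
Let $f_n$ and $g_n$ be the step functions obtained by averaging $f$ and $g$ over
the dyadic intervals of length $2^{-n}$. By~\eqref{adm} and
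Lemma~\ref{two}(a), the sequence $\av{\sigma U(f_n,g_n)}$ is nonincreasing.
Jensen's inequality for $\Phi$ then gives
$$
\sigma U(\|f_n\|_p,\|g_n\|_p)=\Phi\big(\av{|f_n|^p},\av{|g_n|^p}\big)
\le\av{\sigma U(f_n,g_n)}\le\sigma U(\av f,\av g)\,.
$$
Finally, $f_n\to f$ and $g_n\to g$ in $L^p$.
\end{proof}

\section{Proof of Theorem~\ref{t1}. Sharpness}

Let $K\subset\R^4$ be the closure of the set of points
$\big(\av f,\av g,\av{|f|^p},\av{|g|^p}\big)$, where $(f,g)$ runs over all
admissible pairs. Constant pairs show that $K$ contains the points
$$
e(x,y)=(x,y,|x|^p,|y|^p)\,.
$$
The definition also shows that $K$ is invariant under the exchange
$(x,y,s,t)\mapsto(y,x,t,s)$ and under the scaling
$(x,y,s,t)\mapsto(\lambda x,\lambda y,\lambda^ps,\lambda^pt)$, $\lambda>0$.

\begin{lemma}
\label{K}
{\rm(a)} If two points $(x^\pm,y^\pm,s^\pm,t^\pm)$ of $K$ satisfy
$|x^+-x^-|=|y^+-y^-|$, then the segment joining them lies in $K$.

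{\rm(b)} If $(x,y,s,t)\in K$ and $s>|x|^p$, then
$\Bel_{\min}(x,y,s)\le t\le\Bel_{\max}(x,y,s)$.
\end{lemma}

\begin{proof}
Adding constants to $f$ and $g$ preserves admissibility. So each point
$(x,y,s,t)\in K$ is approximated by admissible pairs $(x+\vf_n,y+\psi_n)$ with
$\av{\vf_n}=\av{\psi_n}=0$.

(a) Take such pairs for the two given points and place rescaled copies of them
on $J^+$ and $J^-$. The resulting pairs are admissible, so the midpoint of the
segment is in $K$. Repeat the bisection and use that $K$ is closed.

(b) The function $N_n(\lambda)=\|x+\lambda\vf_n\|_p-|x|$ is convex, $N_n(0)=0$,
and $N_n(1)\to d:=s^{1/p}-|x|>0$. Since $N_n(\lambda)/\lambda$ is nondecreasing,
for large $n$ the equation $N_n(\lambda)=d$ has a root $\lambda_n$ between $1$
and $d/N_n(1)$. The admissible pair $(x+\lambda_n\vf_n,\,y+\lambda_n\psi_n)$ has
exactly the data $(x,y,s)$. As $\lambda_n\to1$ and the $\psi_n$ are bounded in
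$L^p$, we get $\av{|y+\lambda_n\psi_n|^p}\to t$.
\end{proof}

We call taking a convex combination as in (a) \emph{mixing}. Write
$P_c=(c^p,(1-c)^p)$, so that $e(\pm c,1-c)=(\pm c,1-c,P_c)$ for $0\le c\le1$.

\begin{lemma}
\label{axis}
If $0<c<1/p$, then the point $w_c=\big(0,1,\frac1{1-pc}P_c\big)$ belongs to $K$.
\end{lemma}

\begin{proof}
The set $L=\{Q\in\R^2\colon(0,1,Q)\in K\}$ is closed and nonempty. Take $Q\in L$
and a small $\ve>0$, and put $\lambda=(1-2c\ve)^{-1}$. Mix $(0,1,Q)$ and
$e(c,1-c)$ with weights $1-\ve$ and $\ve$, and scale the result by $\lambda$.
This gives
$$
\big(\lambda c\ve,\ 1+\lambda c\ve,\ \lambda^p[(1-\ve)Q+\ve P_c]\big)\in K\,.
$$
This point and $e(-c,1-c)$ both lie over the line $y=1+x$. Mixing them in the
proportion $1:\lambda\ve$ brings us back to $(x,y)=(0,1)$. Thus the affine map
$$
Q\mapsto\frac{\lambda^p(1-\ve)\,Q+\ve(\lambda^p+\lambda)\,P_c}{1+\lambda\ve}
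$$
sends $L$ into $L$. Since $\lambda^p=1+2pc\ve+O(\ve^2)$, we have
$$
D:=1+\lambda\ve-\lambda^p(1-\ve)=2(1-pc)\ve+O(\ve^2)\,.
$$
So for small $\ve$ we have $D>0$, the map is a contraction, and its fixed point
$\ve(\lambda^p+\lambda)D^{-1}P_c$ lies in $L$. As $\ve\to0$, this point tends to
$P_c/(1-pc)$.
\end{proof}

\begin{lemma}
\label{level}
If $a>x\ge0$, $b>y\ge0$, and $U(a,b)=U(x,y)$, then $(x,y,a^p,b^p)\in K$.
\end{lemma}

\begin{proof}
Suppose first that $U(x,y)>0$. By scaling we may assume that $x+y=1$. Write
$(a,b)=r(c,1-c)$ with $r>0$. The hypothesis becomes
$$
r^p(1-pc)=1-px>0\,.
$$
If $c\le x$, then $r\le1$ and $a=rc\le x$, which is excluded. So $x<c<1/p$, and
mixing over the line $x+y=1$ gives
$$
K\ni\Big(1-\frac xc\Big)w_c+\frac xc\,e(c,1-c)
=\Big(x,\,1-x,\,\frac{1-px}{1-pc}\,P_c\Big)=(x,y,a^p,b^p)\,.
$$

Now suppose that $U(x,y)\le0$. The hypothesis becomes
$b^p-y^p=(p-1)^p(a^p-x^p)$, that is, $(a^p,b^p)=(x^p,y^p)+\tau P_{1/p}$ with
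$\tau>0$. We show that
$$
e(x,y)+(0,0,\tau P_{1/p})\in K\qquad\text{for all }x,y\ge0,\ \tau>0\,.
$$
Since $K$ is closed and invariant under scaling, we may again assume that
$x+y=1$. For $c<1/p$ close to $1/p$, mix $w_c$ and $e(x,y)$ with weights
$\tau(1-pc)$ and $1-\tau(1-pc)$. As $c\to1/p$, the mixture tends to the required
point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Changing the signs of $f$ and $g$, we may assume that $x,y\ge0$. Put
$a=s^{1/p}\ge x$. By~\eqref{FU}, the continuous function $F_p$ strictly
increases to $+\infty$ in its first variable and strictly decreases to $-\infty$
in its second. In particular, $F_p(y,a)\le F_p(y,x)$ and $F_p(a,y)\ge F_p(x,y)$.
So there are unique $b_+,b_-\ge0$ with
\begin{equation}
\label{roots}
F_p(b_+,a)=F_p(y,x)\,,\qquad F_p(a,b_-)=F_p(x,y)\,.
\end{equation}
Moreover, $b_\pm=y$ if $a=x$, and $b_\pm>y$ if $a>x$.

Let $(f,g)$ be an admissible pair with the data $(x,y,s)$. Lemma~\ref{est},
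applied to both $(f,g)$ and $(g,f)$, gives by~\eqref{FU}
$$
F_p(\|g\|_p,a)\le F_p(y,x)\,,\qquad F_p(a,\|g\|_p)\le F_p(x,y)\,.
$$
This means that $b_-\le\|g\|_p\le b_+$, and so
$$
b_-^p\le\Bel_{\min}(x,y,s)\le\Bel_{\max}(x,y,s)\le b_+^p\,.
$$
If $a=x$, we are done. Let $a>x$. By~\eqref{FU}, each equation
in~\eqref{roots} has the form $U(a,b)=U(x,y)$ or $U(b,a)=U(y,x)$. By
Lemma~\ref{level} and the invariance of $K$ under the exchange, both points
$(x,y,s,b_\pm^p)$ belong to $K$. Lemma~\ref{K}(b) now gives
$\Bel_{\max}(x,y,s)\ge b_+^p$ and $\Bel_{\min}(x,y,s)\le b_-^p$.
\end{proof}

\section{Burkholder's constant and other partitions}
\label{last}

The sharp constant can be read off from the sign of $F_p$.

\begin{cor}[\cite{Bu1}, \cite{VV}]
If $(f,g)$ is admissible and $|\av g|\le(p^*-1)|\av f|$, then
$\|g\|_p\le(p^*-1)\|f\|_p$. The constant is sharp even when $\av f=\av g=0$.
\end{cor}

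\begin{proof}
The function $F_p(z_1,z_2)$ has the sign of $z_1-(p^*-1)z_2$. So
Theorem~\ref{t1} gives $\Bel_{\max}(x,y,s)\le(p^*-1)^ps$ when
$|y|\le(p^*-1)|x|$, with equality for $x=y=0$.
\end{proof}

\noindent{\bf Remark 3.} Let $\J$ be a family obtained from $J$ by splitting
each interval $I$ into two parts $I^\pm$ in arbitrary proportions. Assume that
the maximal length in the $n$-th generation tends to zero, and define
admissibility by~\eqref{adm} for $I\in\J$. Then Theorem~\ref{t1} remains true.

Indeed, the proofs of Lemmas~\ref{est} and~\ref{K}(b) are unchanged. So it
suffices to show that the set $K$ built from $\J$ contains the dyadic one. For
this we check that each dyadic admissible pair $(f,g)$ that is constant on the
intervals of length $2^{-n}$ has, on every $I\in\J$, a $\J$-admissible copy with
the same normalized joint distribution. For $n=0$ this is clear. For $n>0$,
consider the maximal intervals of $\J$ contained in the left or in the right
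half of $I$. They tile $I$ up to a null set. By induction, put copies of the
left half of $(f,g)$ on the left tiles and copies of its right half on the right
tiles. Then~\eqref{adm} holds for all intervals contained in a tile. For any
other interval of $\J$ inside $I$, both parts are unions of tiles up to null
sets. The pairs of averages over these parts therefore lie on the segment
joining the points $(\av f,\av g)$ computed over the two halves of $J$. This
segment has slope $\pm1$ or is a point, so~\eqref{adm} holds again.

\end{document}
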